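\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\gp}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sadd}{\widehat{S}_{+}}
\newcommand{\Smul}{\widehat{S}_{\times}}

\begin{document}

\title[The Bi-LF Theorem and Mori monoids]{The Bi-LF Theorem extends to Mori monoids but not to quasi-factorial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


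\begin{abstract}
We prove that a positive semiring is isomorphic to $\nn_0$ provided that its additive and multiplicative monoids are Mori and one of them is seminormal or has nonempty conductor. This follows from a structure theorem for arbitrary semidomains, which also implies the recent classifications of bi-length-factorial and bi-Krull semidomains. A subsemiring of $\qq_{\ge 0}$ shows that the two Mori conditions alone are not enough. We then show that length-factoriality cannot be relaxed to quasi-$n$-factoriality on either side, even if the other monoid is factorial. One of the constructions also yields, for each $n \ge 2$, a half-factorial integral domain that is quasi-$n$-factorial but not factorial. This solves an open problem stated by Chapman and Coykendall.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

As usual, $\zz$, $\qq$, and $\rr$ are the integers, the rationals, and the reals, while $\nn = \{1,2,\ldots\}$ and $\nn_0 = \{0,1,2,\ldots\}$. All monoids are assumed to be commutative and cancellative.
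\smallskip

A \emph{semidomain} is a subset $S$ of a field that contains $0$ and $1$ and is closed under sums and products. It carries two monoids, $(S,+)$ and $S^* := S \setminus \{0\}$, and the prefix \emph{bi-} indicates that both have a given property. We call $S$ \emph{positive} if it embeds as a semiring in $\rr_{\ge 0}$. The remaining terminology is reviewed in Section~\ref{sec:background}.
\smallskip

Baeth, Chapman, and Gotti~\cite[Conjecture 7.7]{BCG21} conjectured that every bi-factorial positive semiring is isomorphic to $\nn_0$, and Graia~\cite{oG26} proved this. His theorem has since been extended in two directions. Gotti, Graia, and Panse~\cite[Theorem 1.1]{GGP26} proved the \emph{Bi-LF Theorem}: the bi-length-factorial semidomains are $\nn_0$ and the unique factorization domains. Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26} proved that the bi-Krull semidomains are $\nn_0$ and the Krull domains. For positive $S$, they also showed that it suffices for $(S,+)$ to be Krull and for $S^*$ to be root-closed with elements of finite $\omega$-primality, for instance root-closed and Mori. All of these proofs work with additive coordinates, supplied by atoms or by a divisor theory.
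\smallskip

Krull monoids and reduced length-factorial monoids are both \emph{Mori}, that is, they satisfy the ascending chain condition on divisorial ideals. We show that this chain condition, with a mild closure hypothesis on just one of the two monoids, already forces the conclusion. A \emph{line} in $S$ is a subset of $S$ of the form $g + \zz c$, where $c$ is a nonzero element of the ring $S - S$. A positive semiring contains no line.

\begin{theorem}[Structure theorem]\label{thm:main}
Let $S$ be a semidomain such that $(S,+)$ and $S^*$ are Mori. Suppose that at least one of these two monoids is seminormal or has nonempty conductor.
\begin{enumerate}[label=(\arabic*)]
\item There are $r \in \nn_0$ and ring homomorphisms $\omega_1, \ldots, \omega_r \colon S - S \to \zz$ such that the complete integral closure of $(S,+)$ is $\{f \in S - S : \omega_i(f) \ge 0 \text{ for all } i\}$.
\item If $S$ contains no line, and in particular if $S$ is positive, then $S \cong \nn_0$.
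\end{enumerate}
\end{theorem}

Thus, a positive semiring is isomorphic to $\nn_0$ as soon as one of its monoids is Krull and the other is Mori. The following consequence contains both classifications quoted above.

\begin{corollary}\label{cor:classification}
Let $S$ be a semidomain whose additive monoid is length-factorial or Krull.
\begin{enumerate}[label=(\arabic*)]
\item If $S$ is additively reduced and $S^*$ is Mori then $S \cong \nn_0$.
\item If $S^*$ is Krull then $S \cong \nn_0$ or $S$ is a Krull domain.
\end{enumerate}
\end{corollary}

One would like to remove the closure hypothesis from Theorem~\ref{thm:main}. This cannot be done: Proposition~\ref{prop:dyadic} exhibits a bi-Mori subsemiring of $\qq_{\ge 0}$ other than $\nn_0$.
\smallskip

A different strengthening of the Bi-LF Theorem was proposed in~\cite[Questions 5.1 and 5.3]{GGP26}: to require uniqueness only for factorizations of one fixed length $n$. This property, \emph{quasi-$n$-factoriality}, was studied by Anderson, Chapman, Halter-Koch, and Zafrullah~\cite{ACHZ98}. Coykendall and Smith~\cite{CS11} proved that a domain having it for all $n$ is factorial, and Chapman and Coykendall~\cite{CC25} state as an open problem whether a single $n$ suffices. All of these questions have negative answers.

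\begin{theorem}[Quasi-factorial counterexamples]\label{thm:quasi}
For each integer $n \ge 2$, there exist
\begin{enumerate}[label=(\arabic*)]
\item a half-factorial integral domain that is quasi-$n$-factorial but not quasi-$(n+1)$-factorial;
\item a positive semiring $S$ such that $(S,+)$ is factorial and $S^*$ is half-factorial and quasi-$n$-factorial but not quasi-$(n+1)$-factorial;
\item a positive semiring $S \not\cong \nn_0$ such that $S^*$ is factorial and $(S,+)$ is quasi-$n$-factorial.
\end{enumerate}
\end{theorem}

Half-factorial monoids are transfer Krull. Hence part~(2) also settles the question, left open in~\cite{BGKP26}, of whether $\nn_0$ is the only positive semiring with Krull additive monoid and transfer Krull multiplicative monoid. In contrast, the additive monoid in part~(3) can never be half-factorial (Proposition~\ref{prop:hf}).
\smallskip

Section~\ref{sec:background} fixes terminology and proves a lemma on Mori monoids. In Section~\ref{sec:structure}, we prove Theorem~\ref{thm:main} by bounding each element of $S$ by an integer and then studying the real characters of $S$. Section~\ref{sec:classification} derives Corollary~\ref{cor:classification} and tests the hypotheses of Theorem~\ref{thm:main}. Section~\ref{sec:quasi} is devoted to Theorem~\ref{thm:quasi}.

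\section{Background}\label{sec:background}

\subsection{Monoids and Factorizations}

Our reference for monoids is~\cite{GHK06}. We give definitions multiplicatively and use them for additive monoids as well. Factorizations into atoms are always counted up to order and associates. An atomic monoid is \emph{half-factorial} if the factorizations of each element share one length. It is \emph{quasi-$n$-factorial} if no element has two factorizations of length $n$, and \emph{length-factorial} if this holds for every $n$. By appending atoms, one sees that quasi-$n$-factoriality implies quasi-$m$-factoriality for $2 \le m \le n$.

Let $M$ be a monoid with quotient group $G = \gp(M)$. For $X \subseteq G$, set $(M:X) := \{g \in G : gX \subseteq M\}$. The \emph{complete integral closure} $\widehat{M}$ is the monoid of those $f \in G$ for which $(M : \{f^j : j \in \nn_0\})$ is nonempty, and the \emph{conductor} of $M$ is $(M:\widehat{M})$. We call $M$ \emph{seminormal} if each $f \in G$ with $f^j \in M$ for all large $j$ lies in $M$. For $c \in M$, we write $M[c^{-1}] := \bigcup_{j \ge 0} c^{-j}M$.

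\subsection{Mori Monoids}

The monoid $M$ is Mori if and only if
\begin{equation}\label{eq:mori}
\text{each nonempty } X \subseteq G \text{ with } (M:X) \ne \varnothing \text{ has a finite subset } X_0 \text{ with } (M:X_0) = (M:X).
\end{equation}
It suffices to check this for $X \subseteq M$. Localizations of Mori monoids are Mori, and Mori monoids satisfy the ascending chain condition on principal ideals. A monoid is \emph{Krull} if it is Mori and $M = \widehat{M}$; factorial monoids are Krull. These facts can be found in~\cite[Sections 2.1--2.3]{GHK06}.

For brevity, we call a Mori monoid \emph{admissible} if it is seminormal or has nonempty conductor. Krull monoids are admissible, and so are finitely generated monoids~\cite[Theorem 2.7.13]{GHK06}. The next lemma uses standard arguments of Mori theory (compare~\cite{Ba94} and~\cite[Section 2.3]{GHK06}). We prove it in the form that we need.

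\begin{lemma}\label{lem:mori}
Let $M$ be an admissible monoid with quotient group $G$. For $c \in M$, put $N_c := \widehat{M} \cap M[c^{-1}]$.
\begin{enumerate}[label=(\arabic*)]
\item There is $e \in \nn$ with $c^eN_c \subseteq M$.
\item The monoid $N_c$ is Mori, and its complete integral closure is $\widehat{M}$.
\item For each $f \in G \setminus \widehat{M}$, there is a homomorphism $v \colon G \to \zz$ such that $v(f) < 0$ and
\[
\{g \in G : v(g) \ge 0\} = \{s/t : s,t \in \widehat{M},\ v(t) = 0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We write $N$ for $N_c$.

(1) If the conductor is nonempty then~\eqref{eq:mori} applies to $X = N$, and some power of $c$ multiplies the finite set $X_0$ into $M$. Now let $M$ be seminormal, and take $f \in N$. The same argument, applied to the set of powers of $f$, gives $m$ with $c^mf^j \in M$ for all $j$. Then $(cf)^j \in M$ for all $j \ge m$, so $cf \in M$. In this case $e = 1$ works.

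(2) The equality $\widehat{N} = \widehat{M}$ follows from~(1). Put $I := (M:N)$, so that $c^e \in I \subseteq M$ and $IN = I$. If $gI \subseteq M$ then $gIN \subseteq M$, so $gI \subseteq I$. This gives $c^eg^j \in M$ for all $j$, and hence $g \in N$. Therefore $N = (M:I)$, and $(N:X) = (M:IX)$ for each $X \subseteq N$. Applying~\eqref{eq:mori} to $IX$ shows that $N$ is Mori.

(3) Choose $c \in M$ with $cf \in M$. For $g \in M[c^{-1}] \setminus N$, the set $P_g := (N:\{1,g\})$ is a proper divisorial ideal of $N$. By~(2), we may choose $P = P_g$ maximal among those that contain $P_f$. If $b \in N \setminus P$ then $bg \in M[c^{-1}] \setminus N$ and $P \subseteq P_{bg}$, so $P = P_{bg}$. Hence $P$ is a prime ideal. Let $V$ be the localization of $N$ at $N \setminus P$.

Since $g \notin \widehat{M} = \widehat{N}$, we have $gP \not\subseteq P$. Choose $\pi \in P$ with $t := g\pi \in N \setminus P$. Each $a \in P$ equals $\pi(ag)/t$, so the nonunit $\pi$ of $V$ divides every nonunit of $V$. As $V$ is Mori, every element $z \in G$ has the form $u\pi^{v(z)}$ with $u \in V^\times$ and a unique $v(z) \in \zz$, and $V = \{z : v(z) \ge 0\}$. The inclusion $P_f \subseteq P$ means that $f \notin V$. Finally, $v$ is nonnegative on $M$ and therefore on $\widehat{M}$. Thus, $N \subseteq \widehat{M} \subseteq V$, which gives the displayed equality.
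\end{proof}

\subsection{Semidomains}

For a semidomain $S$, we write $R := S - S$ for the ring it generates, which is also the group of differences of $(S,+)$. For $f,g \in R$, the notation $f \le g$ means that $g - f \in S$. This preorder is preserved by addition and by multiplication by elements of $S$. We call $S$ \emph{additively reduced} if $S \cap (-S) = \{0\}$. The complete integral closures of $(S,+)$ and $S^*$ are denoted by $\Sadd$ and $\Smul$, respectively.

If $S$ is not a ring then it contains no negative integer, because $-1 = -m + (m-1)$. In that case, $R$ has characteristic zero and $1 + S \subseteq S^*$.

\subsection{Two Positivity Theorems}

We rely on two classical results.

\begin{theorem}[P\'olya~\cite{Po28}]\label{thm:polya}
If a real form $Q(X,Y)$ is positive on $\rr_{\ge 0}^2 \setminus \{0\}$ then, for all large $m$, all coefficients of the form $(X+Y)^mQ(X,Y)$ are positive.
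\end{theorem}

\begin{theorem}[Kadison--Dubois; see~\cite{BS83} and~{\cite[Theorem 6.1]{BSS12}}]\label{thm:kd}
Let $S$ be a subsemiring of a commutative ring $R$ with $0,1 \in S$ and $\zz + S = R$. Let $\Omega$ be the set of ring homomorphisms $R \to \rr$ that are nonnegative on $S$. If $f \in R$ and $\omega(f) > 0$ for all $\omega \in \Omega$ then $mf \in S$ for some $m \in \nn$.
\end{theorem}

In this setting, each $f \in R$ is bounded on $\Omega$, so $\Omega$ is compact in the topology of pointwise convergence.

\section{The Structure Theorem}\label{sec:structure}

If $S$ is a ring then it contains a line, and Theorem~\ref{thm:main}(1) holds with $r = 0$. So in this section $S$ is a semidomain that is not a ring. We put $F := \gp(S^*)$, viewed inside the ambient field.

\subsection{A Family of Quadratic Polynomials}

The polynomials in the first lemma are taken from the proof of~\cite[Lemma 4.1]{GGP26}, where both monoids are factorial.

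\begin{lemma}\label{lem:quadratic}
Suppose that $S^*$ is Mori, and let $x \in S$. For each $k \in \nn$, there is an integer $C_k \ge k^2$ such that $h_k := x^2 - kx + C_k$ satisfies
\begin{equation}\label{eq:ray}
(x+j)h_k = x^3 + (j-k)x^2 + (C_k - jk)x + jC_k \in S^*
\end{equation}
for every integer $j \ge k$. In particular, $h_k \in \Sadd$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mori}, there is $m \ge k$ such that
\[
(S^* : \{x+j : k \le j \le m\}) = (S^* : \{x+j : j \ge k\}).
\]
Put $C_k := km$. For $k \le j \le m$, the coefficients in~\eqref{eq:ray} are nonnegative and the constant term is positive. Hence $h_k$ lies in $F$ and belongs to the left side above, which proves~\eqref{eq:ray}. In particular, $(x+k)h_k + ih_k \in S$ for all $i \in \nn_0$, so $h_k \in \Sadd$.
\end{proof}

\subsection{Discrete Valuations on a Semidomain}

The valuations in Lemma~\ref{lem:mori}(3) need not extend to the ambient field. Their discreteness nevertheless gives the following result, whose first half is modeled on Ostrowski's theorem.

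\begin{lemma}\label{lem:valuations}
Suppose that $S^*$ is admissible.
\begin{enumerate}[label=(\arabic*)]
\item If $f \in R$ and $jf \in S^*$ for all large $j \in \nn$ then $f \in \Smul$.
\item If $x \in S$ and $h \in \zz[t]$ is a quadratic polynomial that is positive on $\rr$ then $h(x) \in \Smul \cap S^*[(x+1)^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1) we have $f \in F$. In~(2), Theorem~\ref{thm:polya} gives $h(x) \in S^*[(x+1)^{-1}] \subseteq F$. So it suffices to fix a homomorphism $v \colon F \to \zz$ as in Lemma~\ref{lem:mori}(3) and show that $v(f) \ge 0$ and $v(h(x)) \ge 0$. Set $v(0) := \infty$.

The binomial theorem shows that $\Smul \cup \{0\}$ is closed under addition. If $a,b \in F$ and $v(a) \le v(b)$ then $b/a = s/t$ with $s,t \in \Smul$ and $v(t) = 0$, so $(a+b)/a = (s+t)/t$. Therefore
\begin{equation}\label{eq:ultra}
v(a+b) \ge \min\{v(a),v(b)\} \quad \text{for all } a,b \in F \cup \{0\}.
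\end{equation}

\begin{claim}\label{claim:prime}
There is $p \in \{2,3,5\}$ with $v(p) = 0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:prime}]
Suppose that all three values are positive. The ratios $v(p)/\log p$ are then distinct, since $v$ takes integer values. Let $c$ be a large power of the prime with the smallest ratio. Let $a < b$ be the largest powers below $c$ of the other two primes. The quotients $c/a$ and $c/b$ are at most $5$, so $v(c) < \min\{v(a),v(b)\}$ once $c$ is large enough.

Every integer $z \ge ab^{m+1}$ is an $\nn_0$-linear combination of the numbers $a^ib^{m-i}$ with $0 \le i \le m$. This is clear for $m = 0$. For $m \ge 1$, choose $0 \le j < a$ with $z \equiv jb^m \pmod a$, and apply induction to $(z - jb^m)/a \ge (b-1)b^m \ge ab^m$. For large $m$ we may take $z = c^m$, and then~\eqref{eq:ultra} gives $v(c) \ge \min\{v(a),v(b)\}$. This is a contradiction.
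\end{proof}

Fix $p$ as in Claim~\ref{claim:prime}. In~(1), we have $p^if \in S^*$ for large $i$, so $v(f) \ge 0$.

For~(2), choose $a,b \in \nn$ for which $\mu := v(ax+b) \in \nn_0$ is least. Dividing by $\gcd(a,b)$ does not increase this value, so we may assume that $ab' - a'b = 1$ for some $a',b' \in \zz$. Write a large power $q$ of $p$ as $q_1 + q_2$, with $q_1,q_2 \in \nn$ so large that
\[
A(t) := q_1(at+b) + (a't+b') \quad\text{and}\quad B(t) := q_2(at+b) - (a't+b')
\]
have positive coefficients. By minimality, $v(A(x)) \ge \mu$ and $v(B(x)) \ge \mu$. On the other hand, $A + B = q(at+b)$, so $v(A(x)+B(x)) = \mu$.

The coefficient matrix of $A$ and $B$ has determinant $-q$. Hence $q^2h = Q(A,B)$ for a positive definite quadratic form $Q$ with integer coefficients. By Theorem~\ref{thm:polya}, some $(A+B)^mq^2h$ is a sum of products of $m+2$ factors, each equal to $A$ or $B$. Evaluating at $x$ and using~\eqref{eq:ultra}, we obtain $m\mu + v(h(x)) \ge (m+2)\mu$. Thus, $v(h(x)) \ge 0$.
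\end{proof}

\subsection{Bounding Elements by Integers}

For the rest of this section, assume that $(S,+)$ and $S^*$ are Mori and that at least one of them is admissible.

\begin{lemma}\label{lem:bounded}
For each $x \in S$, there is $C \in \nn$ with $x \le C$. Consequently, $\zz + S = R$.
\end{lemma}

\begin{proof}
Take $C_k$ and $h_k$ from Lemma~\ref{lem:quadratic}. We first find $g \in S$ and $e \in \nn_0$, independent of $k$, such that
\begin{equation}\label{eq:uniform}
g + (x+1)^eh_k \in S \quad\text{for all } k \in \nn.
\end{equation}
Suppose that $(S,+)$ is admissible. Since $h_k \in \Sadd$ and $h_k + kx \in S$, the additive form of Lemma~\ref{lem:mori}(1) with $c = x$ gives~\eqref{eq:uniform}, with $e = 0$ and $g$ a multiple of $x$. Suppose instead that $S^*$ is admissible. Since $C_k \ge k^2$, Lemma~\ref{lem:valuations}(2) applies to each $h_k$. Then Lemma~\ref{lem:mori}(1) with $c = x+1$ gives~\eqref{eq:uniform} with $g = 0$.

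Put $y := (x+1)^e$ and $X := \{y(C_k - kx) : k \in \nn\}$. By~\eqref{eq:uniform}, we have $g + yx^2 + X \subseteq S$, so~\eqref{eq:mori} applies to $X$ in the additive monoid. Let $k_0$ bound the indices occurring in $X_0$. Then $k_0xy + X_0 \subseteq S$, and therefore $k_0xy + X \subseteq S$. The index $k = k_0+1$ now gives $xy \le C_{k_0+1}y$. Hence there is $d \in \nn_0$, for instance $d = e$, such that
\[
x^{d+1} \le C(1 + x + \cdots + x^d) \quad\text{for some } C \in \nn.
\]
Take the least such $d$. We must show that $d = 0$.

Suppose that $d \ge 1$, and put $w := 1 + x + \cdots + x^{d-1}$. Multiplying the last inequality by $x$ gives $x^{d+2} \le C(C+1)(x^d + w)$. After enlarging $C$, we may assume that $x^{d+1}$ and $x^{d+2}$ are both at most $C(x^d+w)$. Multiply~\eqref{eq:ray} by $x^{d-1}$ to get
\[
(jk - C_k)x^d \le x^{d+2} + (j-k)x^{d+1} + jC_kx^{d-1} \le C(j-k+1)(x^d+w) + jC_kw.
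\]
Now take $k = C+1$ and $j = C_k$. Then $jk - C_k - C(j-k+1) = C^2$, so $x^d \le C^2x^d \le C'w$ for some $C' \in \nn$. This contradicts the minimality of $d$.
\end{proof}

Thus, Theorem~\ref{thm:kd} applies to $S$. Let $\Omega$ be as in that theorem, and put
\[
R_{++} := \{f \in R : \omega(f) > 0 \text{ for all } \omega \in \Omega\}.
\]
Each $\omega \in \Omega$ is nonnegative on $\Sadd$.

\begin{lemma}\label{lem:interior}
There are $D \in \nn$ and an additive Mori monoid $T$ such that $S \subseteq T \subseteq \widehat{T} = \Sadd$ and $DR_{++} \subseteq T$.
\end{lemma}

\begin{proof}
Let $f \in R_{++}$. By compactness, $lf - 1 \in R_{++}$ for some $l \in \nn$. Theorem~\ref{thm:kd} then gives $m \in \nn$ with $mf \ge 1$. By Lemma~\ref{lem:bounded}, we also have $f \ge -C$ for some $C \in \nn$. Writing $j \in \nn_0$ as $am+b$ with $0 \le b < m$, we get $jf \ge a - mC$. It follows that $f \in \Sadd$ and that $jf \in S^*$ for all large $j$.

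Suppose that $(S,+)$ is admissible, and apply Lemma~\ref{lem:mori}(2) to the element $c = 1$ of this monoid. Since $\zz + S = R$, we have $N_c = \Sadd$. So we may take $T = \Sadd$ and $D = 1$.

Suppose instead that $S^*$ is admissible. Then $R_{++} \subseteq \Smul \cap S^*[2^{-1}]$ by Lemma~\ref{lem:valuations}(1). By Lemma~\ref{lem:mori}(1), we may take $T = S$ and let $D$ be a suitable power of $2$.
\end{proof}

\subsection{Completion of the Proof}

It remains to apply the chain condition in $T$ to two explicit sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T$ and $D$ as in Lemma~\ref{lem:interior}.

\begin{claim}\label{claim:integer}
Each $\omega \in \Omega$ takes its values in $\zz$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:integer}]
Otherwise, there are $\omega_0 \in \Omega$ and $x \in R$ with $0 < \omega_0(x) < 1$. Put $u := x^2 + (1-x)^2$. Then $\omega(u) \ge 1/2$ for all $\omega \in \Omega$, while $\omega_0(u) < 1$. Apply~\eqref{eq:mori} to $X := \{Du^i : i \in \nn\} \subseteq T$, and let $i_0$ bound the exponents occurring in $X_0$. Put $m := 2^{i_0}$. Every real number $t \ge 0$ satisfies $t^{m+1} - t^m \ge -1/(m+1)$. Hence $u^{m+1} - u^m + u^i \in R_{++}$ for all $i \le i_0$. By the choice of $X_0$, we obtain $D(u^{m+1} - u^m + u^i) \in T$ for every $i \in \nn$. Applying $\omega_0$ and letting $i \to \infty$ gives $\omega_0(u) \ge 1$, a contradiction.
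\end{proof}

\begin{claim}\label{claim:finite}
The set $\Omega$ is finite.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:finite}]
By compactness, it suffices to show that each $\omega_0 \in \Omega$ is isolated. Apply~\eqref{eq:mori} to
\[
X := \{D(1+2x^2) : x \in R,\ \omega_0(x) \ne 0\} \subseteq T.
\]
Let $x_1, \ldots, x_l$ be the elements giving $X_0$, and put $w := \sum_{i=1}^l (x_i - \omega_0(x_i))^2$, which lies in $R$ by Claim~\ref{claim:integer}. For $\omega \in \Omega$, either $\omega(w) \ge 1$ or $\omega(x_i) = \omega_0(x_i) \ne 0$ for all $i$. In both cases, $\omega(2w - 1 + 2x_i^2) > 0$. Thus, $D(2w-2) + X_0 \subseteq T$, and so $D(2w-2) + X \subseteq T$.

Now let $\omega$ lie in the neighborhood of $\omega_0$ defined by $\omega(w) < 1$, so that $\omega(w) = 0$. The last inclusion shows that $2\omega(x)^2 \ge 1$ whenever $\omega_0(x) \ne 0$. Hence $\ker\omega \subseteq \ker\omega_0$. Since $x - \omega(x) \in \ker\omega$ for all $x \in R$, we conclude that $\omega = \omega_0$.
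\end{proof}

Write $\Omega = \{\omega_1, \ldots, \omega_r\}$, and suppose that $f \in R$ satisfies $\omega_i(f) \ge 0$ for all $i$. Then $D + aDf \in T$ for all $a \in \nn_0$. Choose $C \in \nn$ with $f \ge -C$. Writing $j = aD + b$ with $0 \le b < D$, we see that $D + DC + jf \in T$ for all $j \in \nn_0$. So $f \in \widehat{T} = \Sadd$. The reverse inclusion was noted before Lemma~\ref{lem:interior}, and this proves~(1).

For~(2), let $c \in \bigcap_i \ker\omega_i$. By~(1), both $c$ and $-c$ lie in $\Sadd$. So there are $g,g' \in S$ with $g + \nn_0c \subseteq S$ and $g' - \nn_0c \subseteq S$, whence $g + g' + \zz c \subseteq S$. As $S$ contains no line, $c = 0$. Thus, $r \ge 1$ and the product of the ideals $\ker\omega_i$ is zero. Since $R$ is a domain, some $\omega_i$ is injective, and it maps $S$ isomorphically onto $\nn_0$.
\end{proof}

\section{From the Structure Theorem to the Classification}\label{sec:classification}

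We first deduce the classification and then examine the hypotheses of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
(1) By Theorem~\ref{thm:main}(2), it suffices to show that $(S,+)$ is admissible and contains no line. If it is Krull then it is admissible, and a line $g + \zz c$ would give $\pm c \in \Sadd = S$, contrary to reducedness.

Suppose that $(S,+)$ is length-factorial. As observed in~\cite[Section 3.1]{GGP26}, the length map is injective on the group of relations among the atoms, so this group is cyclic. Only finitely many atoms occur in its generator. Hence $(S,+)$ is the direct sum of a reduced finitely generated monoid and a free monoid. Both summands are Mori with nonempty conductor, and these properties pass to the sum componentwise. Moreover, each element of such a sum has finitely many divisors. A line $g + \zz c$ would give the infinitely many divisors $g + jc$ of $2g$.

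(2) By~(1), we may assume that $a,-a \in S$ for some $a \ne 0$. Then $a(-1)^j \in S^*$ for all $j$, so $-1 \in \Smul = S^*$. Thus, $S$ is an integral domain whose multiplicative monoid is Krull, that is, a Krull domain~\cite[Section 2.10]{GHK06}.
\end{proof}

If $S^*$ is length-factorial then it is factorial, by Bu, Vulakh, and Zhao~\cite[Corollary 5.4]{BVZ23}. So the Bi-LF Theorem follows from Corollary~\ref{cor:classification}(2). The proof above also works for every reduced atomic additive monoid whose relation group is finitely generated.
\smallskip

To verify~\eqref{eq:mori} in the examples below, it is enough to find a finite nonempty $X_1 \subseteq X$ for which $(M:X_1) \setminus (M:X)$ is finite. Each element of this difference can then be excluded by adding one more element of $X$ to $X_1$.

\begin{prop}\label{prop:dyadic}
For $q \in \zz[1/2]$, let $\delta(q)$ be the least $j \in \nn_0$ with $2^jq \in \zz$. Then
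\[
S := \{0\} \cup \{q \in \zz[1/2] : q \ge 1 + \delta(q)\}
\]
is a bi-Mori positive semiring that is not isomorphic to $\nn_0$.
\end{prop}

\begin{proof}
Inequalities here refer to the usual order of $\qq$. We have $\delta(q \pm q') \le \max\{\delta(q),\delta(q')\}$ and $\delta(qq') \le \delta(q) + \delta(q')$, so $S$ is a semiring. It contains $5/2$, and it has only finitely many elements below any bound. Let $X$ be a nonempty subset of one of its two monoids, and put $x_0 := \min X$.

In the additive case, take $X_1 := \{x_0\}$, and suppose that $g + x_0 \in S$. Only finitely many such $g$ satisfy $g \le 0$. If $g > 0$ and $x \in X$ then $\delta(g+x) \le \max\{\delta(g+x_0),\delta(x),\delta(x_0)\}$. The elements $g+x_0$, $x$, and $x_0$ of $S$ are all at most $g+x$, and the first is nonzero. Hence $g + x \ge 1 + \delta(g+x)$, and so $g + X \subseteq S$.

In the multiplicative case, let $\kappa \in \nn_0$ be at least the $2$-adic valuation of $x_0$, and put $B := (\kappa+2)x_0$. Each element of $S^*$ is an integral power of $2$ times an odd positive integer, which we call its odd part. Choose a finite $X_1 \subseteq X$ that contains all elements of $X$ below $B$ and whose odd parts have the same greatest common divisor as those of $X$. Let $g \in (S^*:X_1)$. Then $gX \subseteq \zz[1/2]$ and $y := gx_0 \in S^*$. Only finitely many such $g$ satisfy $y < B$. If $y \ge B$ and $x \in X \setminus X_1$ then
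\[
gx = xy/x_0 \ge (\kappa+2)\max\{x,y\} \ge x + y + \kappa \ge 1 + \delta(x) + \delta(y) + \kappa \ge 1 + \delta(gx).
\]
Therefore $gX \subseteq S^*$.
\end{proof}

\begin{example}
Neither Mori hypothesis can be replaced by complete integral closedness. The semiring $\qq_{\ge 0}$ has a completely integrally closed additive monoid, and its multiplicative monoid is a group. The semiring $\nn_0[\sqrt2]$ has a free additive monoid. It consists of those $z \in \zz[\sqrt2]$ whose conjugate has absolute value at most $z$, and this description shows that its multiplicative monoid is completely integrally closed.

The bi-Krull property consists of two Mori conditions and two conditions of complete integral closedness. By these examples, Proposition~\ref{prop:dyadic}, and Theorem~\ref{thm:main}, a subset of the four conditions characterizes $\nn_0$ among positive semirings exactly when it contains both Mori conditions and at least one of the other two. \hfill $\blacksquare$
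\end{example}

\begin{example}
In Theorem~\ref{thm:main}(2), the absence of lines cannot be weakened to additive reducedness. Consider the semidomain $S := \{0\} \cup \{f \in \zz[t] : f(0) > 0\}$ of Gonzalez, Polo, and Rodriguez~\cite{GPR24}. The monoid $S^*$ is free on the irreducible elements of $\zz[t]$ with positive constant term. If $x_0 \in X \subseteq S$ has least constant term then $g + x_0 \in S$ implies $g + X \subseteq S$, unless $g = -x_0$. So $(S,+)$ is Mori. Here $r = 1$ and $\omega_1$ is evaluation at $0$. \hfill $\blacksquare$
\end{example}

\section{Quasi-Factoriality}\label{sec:quasi}

Fix an integer $n \ge 2$. Both constructions below repeatedly split an element into more than $n$ generic pieces. The device of adjoining generic factors to a domain was used by Roitman~\cite{Ro93} and by Coykendall and Zafrullah~\cite{CZ04}. Our task is to control all short factorizations along the way.

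\subsection{Integral Domains and Multiplicative Splitting}

Let $T \subseteq \rr$ be a countable semidomain, and let $\ell \colon T^* \to (\nn_0,+)$ be a homomorphism. We call $(T,\ell)$ an \emph{$n$-pair} if each $s \in T^*$ with $\ell(s) \le n$ is a unit times a product of elements of $\ell^{-1}(1)$, uniquely up to order and associates. In particular, $\ell$ vanishes exactly on the units.

\begin{lemma}\label{lem:split}
Let $(T,\ell)$ be an $n$-pair, and let $r \in T^*$ satisfy $m := \ell(r) > n$. Choose positive reals $X_1, \ldots, X_{m-1}$ that are algebraically independent over the field $K$ generated by $T$. Put $X_m := r/(X_1 \cdots X_{m-1})$ and $T' := T[X_1, \ldots, X_m]$. Then $\ell$ extends to a map $\ell'$ such that $(T',\ell')$ is an $n$-pair and $\ell'(X_i) = 1$ for all $i$. Moreover, $T'$ has the same units as $T$, and
\begin{equation}\label{eq:free}
T' = \bigoplus_{\alpha \in \nn_0^m,\ \min\alpha = 0} TX^\alpha.
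\end{equation}
\end{lemma}

\begin{proof}
Because $X_1 \cdots X_m = r$, the monomials in~\eqref{eq:free} span $T'$. They are nonzero $K$-multiples of distinct Laurent monomials in $X_1, \ldots, X_{m-1}$, so the sum is direct.

Call $sX^\alpha$ a \emph{term} if $s \in T^*$ and $\min\alpha = 0$, and give it the weight $\ell(s) + |\alpha|$, where $|\alpha| := \sum_i \alpha_i$. A product of terms is a term, and weights add because $\ell(r) = m$. View a nonzero $f \in T'$ as a Laurent polynomial over $K$. Let $w(f)$ be the sum, over the variables $X_1, \ldots, X_{m-1}$, of the highest exponent of that variable in $f$ minus the lowest. Then $w(fg) = w(f) + w(g)$, and $w(f) = 0$ exactly when $f$ is a term. Define
\[
\ell'(f) := (\text{weight of the lexicographically leading term of } f) + (n+1)w(f).
\]
This is a homomorphism extending $\ell$, and every $f$ with $\ell'(f) \le n$ is a term. Hence the units of $T'$ are those of $T$, and the elements of value $1$ are those of $T$ together with the associates of $X_1, \ldots, X_m$.

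A term $sX^\alpha$ of weight at most $n$ factors as required, since $\ell(s) \le n$. Conversely, a product of at most $n$ elements of value $1$ omits some $X_i$, because $m > n$. By~\eqref{eq:free}, the product therefore determines the multiplicity of each $X_i$. Uniqueness of the remaining factors follows from the hypothesis on $(T,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}(1) and (2)]
Start with $T_0 := \zz$ for~(1) and with $T_0 := \nn_0$ for~(2). Give each prime the value $n+1$; this defines an $n$-pair. Apply Lemma~\ref{lem:split} repeatedly to obtain a chain $T_0 \subseteq T_1 \subseteq \cdots$ of $n$-pairs, using $r = 2$ in each of the first two steps. Since all stages are countable, we can arrange that every element of value greater than $n$ in some stage is used as $r$ at a later step. Let $S$ be the union, with the resulting homomorphism $\ell \colon S^* \to \nn_0$.

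The map $\ell$ vanishes only on units, and each $s \in S^*$ is a unit times a product of $\ell(s)$ elements of value $1$. Hence $S^*$ is atomic, its atoms are exactly the elements of value $1$, and it is half-factorial. Two factorizations of length $n$ of one element lie in a common stage, so they coincide. The first two steps provide two distinct factorizations of $2$ of length $n+1$, since the only units are those of $T_0$.

If $T_0 = \zz$ then $S$ is a subring of $\rr$, which proves~(1). If $T_0 = \nn_0$ then $S \subseteq \rr_{\ge 0}$. By~\eqref{eq:free}, a basis of the free monoid $(T_i,+)$ extends to a basis of $(T_{i+1},+)$. So $(S,+)$ is free, which proves~(2).
\end{proof}

\subsection{Positive Semirings and Additive Splitting}

For a polynomial ring $R = \zz[t_1, \ldots, t_d]$ and a nonempty connected open set $U \subseteq \rr^d$, put
\[
S(U) := \{0\} \cup \{f \in R : f > 0 \text{ on } U\}.
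\]
Let $\A \subseteq S(U)$ consist of $1$ and finitely many nonconstant irreducible polynomials. We call $(R,U,\A)$ an \emph{$n$-triple} if the following conditions hold.
\begin{enumerate}[label=(\roman*)]
\item If $a \in \A$, $g \in R$, and $g/a$ is bounded on $U$ then $g \in \zz a$.
\item Distinct multisets of at most $n$ elements of $\A$ have distinct sums.
\end{enumerate}

\begin{lemma}\label{lem:addsplit}
Let $(R,U,\A)$ be an $n$-triple, and let $s \in S(U)$ lie outside the additive monoid generated by $\A$. Put $R' := R[X_1, \ldots, X_n]$ and $X_0 := s - X_1 - \cdots - X_n$, where $X_1, \ldots, X_n$ are indeterminates. Let $U'$ be the subset of $U \times \rr^n$ on which $X_0, \ldots, X_n$ are all positive. Then $(R',U',\A \cup \{X_0, \ldots, X_n\})$ is an $n$-triple.
\end{lemma}

\begin{proof}
Let $\Delta := \{\tau \in \rr_{>0}^n : \sum_i \tau_i < 1\}$. The map $(u,\tau) \mapsto (u,s(u)\tau)$ is a homeomorphism from $U \times \Delta$ onto the open set $U'$, so $U'$ is connected. Any $n$ of the elements $X_0, \ldots, X_n$ are polynomial generators of $R'$ over $R$. In particular, each $X_i$ is irreducible.

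We check~(i) first for $a \in \A$. Write $g = \sum_\alpha g_\alpha X_1^{\alpha_1} \cdots X_n^{\alpha_n}$ with $g_\alpha \in R$, and suppose that $g/a$ is bounded on $U'$. For $u \in U$, the polynomials $\tau \mapsto g(u,s(u)\tau)/a(u)$ have bounded degree and are uniformly bounded on $\Delta$. By equivalence of norms in finite dimension, their coefficients $g_\alpha s^{|\alpha|}/a$ are bounded on $U$. Thus, $g_\alpha s^{|\alpha|} \in \zz a$ for each $\alpha$. If $g_\alpha \ne 0$ for some $\alpha \ne 0$ then $s$ divides a nonzero integer multiple of $a$ in the factorial ring $R$. Since $a$ is $1$ or irreducible, this forces $s \in \nn$ or $s \in \nn a$, contrary to the choice of $s$. So $g = g_0 \in \zz a$.

Next suppose that $g/X_i$ is bounded on $U'$, and use polynomial generators that include $X_i$. By continuity, $g$ vanishes on a nonempty open subset of the hyperplane $X_i = 0$. Hence $g/X_i \in R'$, and the case $a = 1$ gives $g/X_i \in \zz$.

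For~(ii), consider two multisets of size at most $n$ with equal sums, in which $X_i$ has multiplicities $c_i$ and $c_i'$. Comparing coefficients of $X_1, \ldots, X_n$ shows that $c_i - c_i'$ is the same for all $0 \le i \le n$. This difference is zero, for otherwise one multiset would have at least $n+1$ elements. We now cancel the $X_i$ and apply~(ii) for $\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}(3)]
Start with the $n$-triple $(\zz[t],(0,\infty),\{1\})$. Apply Lemma~\ref{lem:addsplit} repeatedly to obtain $n$-triples $(R_i,U_i,\A_i)$, where $S(U_i) \subseteq S(U_{i+1})$. By countability, we can arrange that each element of each $S(U_i)$ is a sum of elements of some $\A_j$. Put $S := \bigcup_i S(U_i)$ and $\A := \bigcup_i \A_i$.

If some $a \in \A$ were $g + g'$ with $g,g' \in S^*$ then $0 < g/a < 1$ on some $U_i$, contrary to~(i). So $\A$ consists of additive atoms. As it generates $(S,+)$, it is the set of all additive atoms. By~(ii), the monoid $(S,+)$ is quasi-$n$-factorial.

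The union of the rings $R_i$ is a polynomial ring over $\zz$. Each irreducible factor of a nonzero $f \in S(U_i)$ lies in $R_i$ and has no zero on the connected set $U_i$. So exactly one of its two associates lies in $S(U_i)$. It follows that $S^*$ is free on the irreducible polynomials it contains.

Finally, each fiber of the projection $U_{i+1} \to U_i$ is nonempty and open in $\rr^n$. We may therefore choose compatible points of the sets $U_i$ whose coordinates are algebraically independent over $\qq$. Evaluation at these points embeds $S$ in $\rr_{\ge 0}$. Since $t \in S$, we have $S \not\cong \nn_0$.
\end{proof}

In Theorem~\ref{thm:quasi}(2), the monoid that is not factorial is still half-factorial. We close by showing that this has no analogue in part~(3).

\begin{prop}\label{prop:hf}
Let $S$ be a semidomain that is not a ring. If $S^*$ is Krull and $(S,+)$ is half-factorial and quasi-$n$-factorial then $S \cong \nn_0$.
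\end{prop}

\begin{proof}
As in the proof of Corollary~\ref{cor:classification}(2), the semidomain $S$ is additively reduced. Let $\ell \colon S - S \to \zz$ be the additive extension of the factorization length, and let $a$ be an additive atom. Then $1$ is also an atom, since a decomposition of $1$ could be multiplied by $a$.

Define $\lambda(f) := \ell(af) - \ell(f)$, so that $\lambda(1) = 0$. For $s \in S$, the element $as$ is a sum of $\ell(s)$ nonzero elements, so $\lambda(s) \ge 0$. By Lemma~\ref{lem:valuations}(2), we have $a^2 - ka + k^2 \in S$ for all $k \in \nn$. Hence $\lambda(a^2) \ge k\lambda(a)$ for all $k$, which forces $\lambda(a) = 0$. Thus, $\ell(a^2) = 1$, and both $a^2$ and $a^2 - a + 1 \in S$ are atoms. Since $(S,+)$ is quasi-$2$-factorial, the equality
\[
a + (a^2 - a + 1) = a^2 + 1
\]
gives $a \in \{1,a^2\}$. Therefore $1$ is the only additive atom, and $S \cong \nn_0$.
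\end{proof}

\end{document}
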